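\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cL{\mathscr{L}}
\def\cA{\mathscr{A}}
\def\cE{\mathscr{E}}
\def\gd{\operatorname{gd}}
\def\tdis{t_{\mathrm{dis}}}

\begin{document}

\title[Cellular flows with L\'evy noise]{Sharp effective diffusivity and dissipation time for cellular flows with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly the cellular flow with stream function $\sin x\sin y$ enhances nonlocal diffusion. For a wide class of L\'evy noises of intensity $\kappa\to0$, we obtain the exact asymptotics of the effective diffusivity. For $\alpha$-stable noise its order is $\kappa^{1/\alpha}$, $\kappa\log(1/\kappa)$ or $\kappa$ according as $\alpha>1$, $\alpha=1$ or $\alpha<1$, with explicit constants. We also find the dissipation time for every $\alpha\in(0,2)$, up to constants independent of the amplitude and the cell size. It can be made arbitrarily small if and only if $\alpha>1$. This settles the range of orders left untreated by Iyer, Xu and Zlato\v{s} \cite{IXZ} and by Feng and Xu \cite{FX}, whose results cover $\alpha\geq2$.
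\end{abstract}

\maketitle

\section{Introduction}

A tracer in a stirred fluid usually moves on two time scales. The flow carries it quickly along streamlines, while a weak noise moves it slowly across them. Together they can spread the tracer much faster than the noise alone. The gain is commonly measured by the effective diffusivity in the whole space and by the dissipation time on a torus. The basic example is a periodic array of vortices, called a cellular flow.

For Brownian noise of intensity $\kappa$, Childress \cite{Ch} predicted that the effective diffusivity of a cellular flow has order $\sqrt\kappa$. The constant was found by solving his boundary layer problem, see Soward \cite{So} and Rosenbluth et al.\ \cite{RBDH}. Rigorous proofs of the square root law were given by Fannjiang and Papanicolaou \cite{FP}, Koralov \cite{Ko}, and Novikov, Papanicolaou and Ryzhik \cite{NPR}. The motion at intermediate times is described in \cite{HIKNP}.

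Here we allow the noise to jump. Let
$$
H(x,y)=\sin x\sin y,\qquad u=(u_1,u_2)=(\partial_yH,-\partial_xH)=(\sin x\cos y,-\cos x\sin y),
$$
and let $L$ be a symmetric L\'evy process in $\RR^2$ with generator $\cL$. The main example is $\cL=-(-\Delta)^{\alpha/2}$. We study the tracer
\begin{equation}\label{SDE}
dX_t=u(X_t)\,dt+dL_{\kappa t},
\end{equation}
and the advection-diffusion equation on $\TT^2=\RR^2/(2\pi\ZZ)^2$,
\begin{equation}\label{PDE}
\partial_t\theta+A\,u(mx,my)\cdot\nabla\theta=\cL\theta ,
\end{equation}
where $A>0$ is the amplitude and $\pi/m$, with $m$ a positive integer, is the cell size.

For $\alpha=2$, Iyer, Xu and Zlato\v{s} \cite{IXZ} proved that a suitable choice of $A$ and $m$ makes the dissipation time of \eqref{PDE} arbitrarily small. They used this to suppress blow-up in nonlinear equations. Iyer and Zhou \cite{IZ} obtained quantitative upper bounds for a version of the flow that is cut off inside the cells. Feng and Xu \cite{FX} extended the qualitative theorem to all $\alpha\geq2$. For $\alpha<2$, enhanced dissipation is known for mixing flows and for shear flows \cite{CKRZ,CDE,He}, and homogenization with a divergence-free drift is studied in \cite{CWY}. To our knowledge it has remained open whether the theorem of \cite{IXZ} holds for $\alpha<2$, and what replaces the square root law. We answer both questions.

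Our first result is an asymptotic formula for the effective diffusivity $D_\kappa$ of \eqref{SDE}, valid in particular for every subordinate Brownian motion. For the fractional Laplacian it gives, as $\kappa\to0$,
$$
D_\kappa\sim c_\alpha\kappa^{1/\alpha}\quad(\alpha>1),\qquad D_\kappa\sim\kappa\log\frac1\kappa\quad(\alpha=1),\qquad D_\kappa\sim c_\alpha\kappa\quad(\alpha<1),
$$
with explicit constants $c_\alpha$.

Our second result concerns the dissipation time $\tdis$ of \eqref{PDE}. Uniformly in $A$ and $m$,
$$
\frac1{\tdis}\asymp1+\min\{m^\alpha,\ A^{1-1/\alpha}m^{-1/\alpha}\}\quad(1<\alpha<2),\qquad \tdis\asymp1\quad(0<\alpha\leq1).
$$
Thus the theorem of \cite{IXZ} extends to $\alpha>1$ and fails for $\alpha\leq1$.

Compared with \cite{FP,Ko,NPR}, the new difficulty is that the tracer can jump over the boundary layer, and that many scales may contribute to $D_\kappa$. There need not be a limiting boundary layer problem. We therefore test the Poisson equation against approximate solutions of the adjoint equation, and estimate all errors in $L^1$. This reduces the problem to a one-dimensional random walk whose step law depends on $\kappa$. The Wiener--Hopf computation of \cite{So} is then replaced by Wendel's identity \cite{We} for the order statistics of that walk.

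Compared with \cite{IZ}, we use no coupling. The upper bound on $\tdis$ comes from a resolvent estimate and Wei's theorem \cite{Wei}, and we also prove the matching lower bound.

Section 2 contains the assumptions and the results. Section 3 studies the Poisson equation. The two theorems are proved in Sections 4 and 5. The appendix collects $L^1$ estimates for the generator and two facts about random walks.

The letters $c,C$ denote positive constants that depend only on the noise and may differ between occurrences. Any further dependence is shown by subscripts. We write $f\asymp g$ if $cg\leq f\leq Cg$, and $f\sim g$ if $f/g\to1$.

\section{Notations and main results}

\subsection{Notations and assumptions}

Let $\TT_m^2=\RR^2/(2\pi m\ZZ)^2$ and $Q=(0,\pi)^2$. On a torus, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ of the uniform probability measure, and $L^2_0$ is the subspace of functions with mean zero. Integrals and the norm $\|\cdot\|_1$ refer to Lebesgue measure. We write
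$$
\EE e^{ik\cdot L_t}=e^{-t\Psi(k)},\qquad \cE(f,g)=\sum_k\Psi(k)\hat f(k)\overline{\hat g(k)},\qquad \cE(f)=\cE(f,f).
$$
We always assume $\inf_{k\in\ZZ^2\setminus\{0\}}\Psi(k)>0$. Each theorem uses one of the following conditions.

\medskip\noindent\textbf{A1.} \emph{There are $b_0\geq0$ and a measure $\Pi$ on $[0,\infty)^2\setminus\{0\}$, invariant under the exchange of coordinates and integrating $1\wedge(t_1+t_2)$, such that}
$$
\Psi(k)=b_0|k|^2+\int\big(1-e^{-t_1k_1^2-t_2k_2^2}\big)\,\Pi(dt_1,dt_2).
$$

\noindent\textbf{A2.} \emph{For some $\alpha\in(0,2)$, we have $\Psi(sk)=s^\alpha\Psi(k)>0$ for all $s>0$ and $k\neq0$.}

\medskip
Under A1 we put $\psi(\eta)=\Psi(\eta,0)$.

\begin{remark}
Condition A1 says that the coordinates of $L$ are two independent Brownian motions run with the coordinates of an exchangeable subordinator. It covers $\cL=-\phi(-\Delta)$ for every nonzero Bernstein function $\phi$ with $\phi(0)=0$. It also covers the cylindrical stable process, $\Psi(k)=|k_1|^\alpha+|k_2|^\alpha$. Condition A2 covers every nondegenerate symmetric $\alpha$-stable process, and it implies $\Psi(k)\asymp|k|^\alpha$.
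\end{remark}

With $X_0$ uniform on $\TT^2$, define
\begin{equation}\label{defD}
D_\kappa=\lim_{t\to\infty}\frac1{2t}\,\EE\Big|\int_0^tu_1(X_s)\,ds\Big|^2 .
\end{equation}
This is the diffusivity of the displacement produced by the flow. It is finite even if $L$ has no moments, see Lemma \ref{basic}. The dissipation time of \eqref{PDE} is
$$
\tdis(A,m)=\inf\big\{t\geq0:\ \|\theta(t)\|\leq\tfrac12\|\theta(0)\|\text{ for all }\theta(0)\in L^2_0(\TT^2)\big\}.
$$

\subsection{Main results}

Let $\gd(s)=\int_0^s(\cosh t)^{-1}dt=\frac\pi2-2\arctan e^{-s}$ be the Gudermannian function, and put
$$
\Theta(\xi)=\int_0^\pi1_{\{\xi\sin x\geq1\}}\frac{\psi(\xi\sin x)}{\sin x}\,dx .
$$

\begin{theorem}[Effective diffusivity]\label{T1}
Assume A1, and let $\kappa\to0$.

{\rm(i)} If $\int_1^\infty\psi(\eta)\eta^{-2}d\eta=\infty$, then $D_\kappa/\kappa\to\infty$ and
\begin{equation}\label{main1}
D_\kappa\sim\frac1\pi\int_1^\infty\gd\big(\kappa\Theta(\xi)\big)\frac{d\xi}{\xi^2}.
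\end{equation}
The same asymptotics holds for any symmetric L\'evy noise whose exponent $\tilde\Psi$ is positive on $\ZZ^2\setminus\{0\}$ and satisfies $\tilde\Psi(k)/\Psi(k)\to1$ as $|k|\to\infty$.

{\rm(ii)} If $\int_1^\infty\psi(\eta)\eta^{-2}d\eta<\infty$, then $D_\kappa/\kappa\to\frac12\sum_{n\geq1}\psi(2n)n^{-2}$.
\end{theorem}

\begin{corollary}\label{C1}
Let $\Psi(k)=|k|^\alpha$ or $\Psi(k)=|k_1|^\alpha+|k_2|^\alpha$. Then, as $\kappa\to0$,
$$
D_\kappa\sim\begin{cases}
\dfrac2\pi\,\Gamma\Big(1-\dfrac1\alpha\Big)\beta\Big(1-\dfrac1\alpha\Big)\Big(\kappa\displaystyle\int_0^\pi\sin^{\alpha-1}x\,dx\Big)^{1/\alpha},&1<\alpha\leq2,\\[3mm]
\kappa\log(1/\kappa),&\alpha=1,\\[1mm]
2^{\alpha-1}\zeta(2-\alpha)\,\kappa,&0<\alpha<1,
\end{cases}
$$
where $\beta(s)=\sum_{n\geq0}(-1)^n(2n+1)^{-s}$ and $\zeta$ is Riemann's zeta function.
\end{corollary}

\begin{remark}
Case (i) is the case in which the paths of $L$ have unbounded variation. No scaling property of $\psi$ is required. For $\alpha=2$ we recover the known law $D_\kappa\approx1.0655\sqrt\kappa$ of \cite{So,RBDH}. For $1\leq\alpha<2$, the last sentence of (i) extends the corollary to truncated stable noises such as those in \cite{CWY}. When $L$ has finite variance, its own diffusivity is $O(\kappa)$, so in case (i) the full diffusivity of $X$ is also asymptotic to \eqref{main1}.
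\end{remark}

\begin{theorem}[Dissipation time]\label{T2}
Assume A2. Uniformly in $A>0$ and $m\geq1$,
$$
\frac1{\tdis(A,m)}\asymp\begin{cases}1+\min\{m^\alpha,\ A^{1-1/\alpha}m^{-1/\alpha}\},&1<\alpha<2,\\ 1,&0<\alpha\leq1.\end{cases}
$$
In particular, $\inf_{A,m}\tdis(A,m)=0$ if and only if $\alpha>1$.
\end{theorem}

\begin{remark}
For $\alpha>1$ and large $A$, the best choice is $m\asymp A^{(\alpha-1)/(\alpha^2+1)}$, which gives $\tdis\asymp A^{-\alpha(\alpha-1)/(\alpha^2+1)}$. At $\alpha=1$ the two measures of enhancement disagree: $D_\kappa/\kappa$ is unbounded, but the dissipation time improves by at most a constant factor.
\end{remark}

\section{The Poisson equation for the tracer}

Let $P_t$ be the semigroup of \eqref{SDE} on $L^2(\TT^2_m)$. For each path of $L$, the map $X_0\mapsto X_t$ is an area-preserving diffeomorphism whose derivatives have deterministic bounds. Hence $P_t$ is a strongly continuous contraction semigroup that preserves $C^\infty$. It follows that $C^\infty$ is a core for its generator
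$$
\cA=u\cdot\nabla+\kappa\cL .
$$
For smooth $f$,
\begin{equation}\label{energy}
\operatorname{Re}\langle\cA f,f\rangle=-\kappa\cE(f).
\end{equation}
So convergence in the graph norm implies convergence in $\cE$, and \eqref{energy} holds on the domain of $\cA$. The integrations by parts below are justified by the same approximation.

\subsection{The solution and its symmetries}

Take $m=1$. By \eqref{energy}, $P_t$ has norm at most $e^{-c\kappa t}$ on $L^2_0$. Therefore $\chi_j=\int_0^\infty P_tu_j\,dt$ is the unique solution in $L^2_0$ of the Poisson equation $-\cA\chi_j=u_j$, for $j=1,2$. Its weak form is
\begin{equation}\label{weak}
\int_{\TT^2}\chi_j\,(u\cdot\nabla f-\kappa\cL f)=\int_{\TT^2}u_jf,\qquad f\in C^\infty(\TT^2).
\end{equation}
On $Q$ put $w_1=\chi_1+x-\pi/2$ and $w_2=\chi_2+y-\pi/2$. Then \eqref{weak} gives
\begin{equation}\label{weakQ}
\int_Qw_j\,u\cdot\nabla f=\kappa\int_{\TT^2}\chi_j\,\cL f,\qquad f\in C_c^\infty(Q).
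\end{equation}

\begin{lemma}\label{basic}
We have $D_\kappa=\langle u_1,\chi_1\rangle=\kappa\cE(\chi_1)\leq C/\kappa$. If $X_0$ is uniform, then
\begin{equation}\label{var}
\EE\Big|\int_0^tu_1(X_s)\,ds\Big|^2\leq4tD_\kappa+CD_\kappa/\kappa .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{var} equals $2\int_0^t(t-s)\langle P_su_1,u_1\rangle ds$. Together with \eqref{energy}, this gives the first assertion. The process $M_t=\chi_1(X_t)-\chi_1(X_0)+\int_0^tu_1(X_s)ds$ is a square integrable martingale with stationary increments. Thus $\EE M_t^2$ is linear in $t$, and \eqref{defD} shows that it equals $2tD_\kappa$. Since $\|\chi_1\|^2\leq C\cE(\chi_1)=CD_\kappa/\kappa$, we obtain \eqref{var}.
\end{proof}

Let $R(x,y)=(\pi-y,x)$ be the quarter turn of $Q$.

\begin{lemma}\label{sym}
Assume A1. Then $\chi_1$ is odd in $x$ and even in $y$, while $\chi_2$ is even in $x$ and odd in $y$. Moreover,
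$$
w_1\circ R=-w_2,\qquad w_2\circ R=w_1,\qquad|w_j|\leq\pi/2,\qquad|\chi_j|\leq\pi .
$$
\end{lemma}

\begin{proof}
The operator $\cA$ commutes with both coordinate reflections and with $R$. Also $u_1\circ R=-u_2$ and $u_2\circ R=u_1$. The symmetries follow from uniqueness.

For functions that are odd in $x$, write $f\preceq g$ if $f\leq g$ on the strip $0<x<\pi$. The transport semigroup $e^{hu\cdot\nabla}$ preserves this order, because the flow preserves the strip. So does $e^{h\kappa\cL}$. Indeed, by A1 it is an average of operators $e^{t_1\partial_x^2+t_2\partial_y^2}$, and $e^{t\partial_x^2}$ acts on odd functions as the Dirichlet heat semigroup of $(0,\pi)$.

Let $\bar x$ be the periodic function equal to $x$ on $(-\pi,\pi)$. The maximum principle for the heat equation gives $e^{h\kappa\cL}\bar x\preceq\bar x$. Hence
$$
e^{hu\cdot\nabla}e^{h\kappa\cL}\bar x\preceq\bar x+\int_0^he^{su\cdot\nabla}u_1\,ds .
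$$
Iterating and using Trotter's product formula, we get $P_t\bar x\preceq\bar x+\int_0^tP_su_1\,ds$. Letting $t\to\infty$ gives $w_1\geq-\pi/2$. The remaining bounds follow from the symmetries, which include $w_1\circ R^2=-w_1$.
\end{proof}

\subsection{Dependence on the noise}

\begin{lemma}\label{comp}
Let $\Psi$ satisfy A1. Let $\tilde\Psi$ be a symmetric L\'evy exponent with $\tilde\Psi\asymp\Psi$ on $\ZZ^2$, and let $\tilde D_\kappa$ be its effective diffusivity. Then $\tilde D_\kappa\asymp D_\kappa$ uniformly in $\kappa$. If also $\tilde\Psi/\Psi\to1$ at infinity and $D_\kappa/\kappa\to\infty$ as $\kappa\to0$, then $\tilde D_\kappa\sim D_\kappa$.
\end{lemma}

\begin{proof}
Translation by $(\pi,0)$ changes $u$ into $-u$. So $\chi^*(x,y)=-\chi_1(x+\pi,y)$ solves $(u\cdot\nabla-\kappa\cL)\chi^*=u_1$. It satisfies $|\chi^*|\leq\pi$ and $\langle u_1,\chi^*\rangle=\kappa\cE(\chi^*)=D_\kappa$. Pair this equation with $\tilde\chi_1$, pair the equation for $\tilde\chi_1$ with $\chi^*$, and subtract. The transport terms cancel, and
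$$
\tilde D_\kappa-D_\kappa=\kappa(\cE-\tilde\cE)(\chi^*,\tilde\chi_1).
$$
By the Cauchy--Schwarz inequality, the right side is at most $C(D_\kappa\tilde D_\kappa)^{1/2}$ in absolute value. This proves the first claim.

For the second, fix $\varepsilon>0$. Only finitely many frequencies satisfy $|\Psi-\tilde\Psi|>\varepsilon(\Psi\tilde\Psi)^{1/2}$, and for these we use $|\chi^*|\leq\pi$. This gives $|\tilde D_\kappa-D_\kappa|\leq\varepsilon(D_\kappa\tilde D_\kappa)^{1/2}+C_\varepsilon(\kappa\tilde D_\kappa)^{1/2}$, and the claim follows.
\end{proof}

\section{Asymptotics of the effective diffusivity}

Condition A1 is in force in this section. In the first two subsections we also assume $\int_1^\infty\psi(\eta)\eta^{-2}d\eta=\infty$.

\subsection{The scale of the boundary layer}

Let $\Pi_0$ be the restriction to $(0,1]$ of a marginal of $\Pi$, and set
$$
\psi_0(\eta)=b_0\eta^2+\int(1-e^{-t\eta^2})\,\Pi_0(dt),\qquad\Lambda(\ell)=\frac{b_0}\ell+\int\min\Big\{\frac t\ell,\sqrt t\Big\}\,\Pi_0(dt).
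$$
Then $\psi-\psi_0$ is bounded and $\psi_0(\eta)\leq C\eta^2$. Also $\psi_0$ is increasing on $\RR_+$, and $\psi_0(s\eta)\leq s^2\psi_0(\eta)$ for $s\geq1$.

For $0\leq x\leq\pi$ let $\nu_x$ be the symmetric probability measure on $\RR$ with Fourier transform
$$
\exp\Big(-\kappa\int_0^x\frac{\psi_0(\xi\sin s)}{\sin s}\,ds\Big).
$$
It models the change of $H$ while the tracer runs from $(0,0)$ to $(x,0)$. Let $Y$ have law $\nu_\pi$, and write its Fourier transform as $\varphi=e^{-\kappa\Theta_0}$. Note that $\EE Y^2\leq C\kappa$. Put
\begin{equation}\label{delta}
\delta=\EE|Y|=\frac2\pi\int_0^\infty\frac{1-\varphi(\xi)}{\xi^2}\,d\xi,\qquad J=\int_0^\infty\gd\big(\kappa\Theta_0(\xi)\big)\frac{d\xi}{\xi^2}.
\end{equation}

\begin{lemma}\label{scale}
As $\kappa\to0$, we have $\delta\to0$ and $\delta/\kappa\to\infty$. Moreover,
$$
\kappa\Lambda(\delta)\leq C\delta,\qquad J\asymp\delta,\qquad J=\int_1^\infty\gd\big(\kappa\Theta(\xi)\big)\frac{d\xi}{\xi^2}+O(\kappa).
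$$
\end{lemma}

\begin{proof}
Clearly $\delta\leq C\sqrt\kappa$. Since $\gd(s)\asymp1\wedge s\asymp1-e^{-s}$, we have $J\asymp\delta$. Restricting the integral defining $\Theta_0$ to $\sin s\geq1/2$ gives $\Theta_0\geq c\psi_0$. Hence
\begin{equation}\label{low}
\delta\geq c_1\int_0^\infty\big(1\wedge\kappa\psi_0(\xi)\big)\frac{d\xi}{\xi^2},
\end{equation}
and Fatou's lemma gives $\delta/\kappa\to\infty$.

Restricting \eqref{low} to $\xi\geq\xi_0=c_1/(2\delta)$ shows that $\kappa\psi_0(\xi_0)\leq1/2$. Thus $\kappa\psi_0\leq C$ on $(0,1/\delta)$. Using \eqref{low} again, we get $\delta\geq c\kappa\int_0^{1/\delta}\psi_0(\xi)\xi^{-2}d\xi\geq c\kappa\Lambda(\delta)$.

Finally, $\gd$ is Lipschitz, $\Theta_0(\xi)\leq C\xi^2$, and $|\Theta(\xi)-\Theta_0(\xi)|\leq C(1+\log\xi)$ for $\xi\geq1$. This gives the last assertion.
\end{proof}

\subsection{Passage along an edge and around a corner}

Fix $r\in(0,1/4)$ and $a\in(0,\sin^2r)$, and put $\ell=\sqrt r\,\delta$. By Lemma \ref{scale},
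\begin{equation}\label{Lam}
\kappa\Lambda(\ell)\leq C\delta/\sqrt r .
\end{equation}
Choose a probability density $\omega\in C_c^\infty(r,2r)$, and put $\tau(s)=1-\int_0^s\omega$. Choose an even function $\rho\in C_c^\infty(-a,a)$ that equals $1$ near $0$ and is nonincreasing on $\RR_+$.

On the set where $r\leq x\leq\pi-r$, $|y|<\pi/2$ and $|H|\leq a$, we have $|y|<r$ and $|y|\leq C_ra$. There we use the coordinates $(x,h)$ with $h=H(x,y)$. They satisfy $u_1\,dx\,dy=dx\,dh$ and $u_1\geq c_r$. For $h>0$ define the upstream and downstream profiles along the bottom edge of $Q$ by
$$
U_j(h)=\rho(h)\int\omega(x)\,w_j(x,h)\,dx,\qquad V_j(h)=\rho(h)\int\omega(\pi-x)\,w_j(x,h)\,dx .
$$
They are bounded by $\pi/2$.

On $\RR_+$ write $(f,g)=\int_0^\infty fg\,dh$ and $|\mu|_{BV}=\sup|\mu|+\operatorname{Var}\mu$. Define
$$
K_+\mu(h)=\EE\,\mu(|h+Y|),\qquad K_-\mu(h)=\EE\big[\operatorname{sgn}(h+Y)\,\mu(|h+Y|)\big].
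$$
These are the convolutions of $\nu_\pi$ with the even and odd extensions of $\mu$. They are therefore contractions on $L^1$, self-adjoint on $L^2$ with spectrum in $[0,1]$, and bounded on $BV$ uniformly in $\kappa$. Also $K_+1=1$, and almost everywhere
$$
b(h):=1-K_-1(h)=\PP(|Y|>h),\qquad\text{so that}\quad\|b\|_1=\delta .
$$
For two quantities depending on $\kappa,r,a$ and $\mu$, we write $E_1\approx E_2$ if
$$
\limsup_{\kappa\to0}\ \sup_{|\mu|_{BV}\leq1}\delta^{-1}|E_1-E_2|\leq C\sqrt r+C_ra .
$$
Below, terms $o(1)$ and $O(\kappa)$ may depend on $r$ and $a$, but they are uniform in $\mu$. Terms $O(\kappa)$ are negligible by Lemma \ref{scale}.

We also use the following notation. For a variable $z$, put $[f]_z=\|\partial_zf\|_1+\ell\|\partial_z^2f\|_1$. Let $\cL_y=-\psi_0(|\partial_y|)$, and let $B_\sigma=-\psi_0(\sigma|\partial_h|)$ for $0<\sigma\leq1$. These operators are estimated in Lemma \ref{L1}.

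\begin{lemma}\label{edge}
We have $(\mu,U_1)\approx(K_+\mu,V_1)$ and $(\mu,U_2)\approx(K_-\mu,V_2)-\frac\pi2(\mu,b)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We construct a test function. Extend $\mu$ to $\RR$, evenly if $j=1$ and oddly if $j=2$. Let $\mu_\ell$ be its convolution with a standard mollifier supported in $(-\ell,\ell)$. Put $F(x,\cdot)=\nu_x*\mu_\ell$ and $\sigma=\sin x$. Then
$$
\partial_xF=\kappa\sigma^{-1}B_\sigma F,\qquad|F|\leq C,\qquad\|\partial_h^nF(x,\cdot)\|_1\leq C\ell^{1-n}\quad(1\leq n\leq4).
$$
Lemma \ref{L1} and \eqref{Lam} give $\|\partial_xF(x,\cdot)\|_1\leq C\delta/\sqrt r$ for all $x\in(0,\pi)$. Since $\|\mu_\ell-\mu\|_1\leq C\ell$, it follows that
\begin{equation}\label{ends}
\|F(x,\cdot)-\mu\|_1+\|F(\pi-x,\cdot)-\nu_\pi*\mu\|_1\leq C\sqrt r\,\delta,\qquad0\leq x\leq2r .
\end{equation}
The same lemma gives $\|\partial_h^n\partial_xF(x,\cdot)\|_1\leq C_r\ell^{1-n}$ for $n=1,2$. Differentiating the equation for $F$ then gives $\|\partial_x^2F(x,\cdot)\|_1\leq C_r\delta$ for $x\in[r,\pi-r]$.

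Let $\vartheta(x)=1-\tau(x)-\tau(\pi-x)$, so that $\vartheta'(x)=\omega(x)-\omega(\pi-x)$. Let $F_s=e^{s\sigma^2\partial_h^2}F$. Define a smooth function on $\TT^2$ by
$$
f_s(x,y)=\vartheta(x)\rho(H)F_s(x,H)\quad\text{on }(0,\pi)\times(-r,r),\qquad f_s=0\quad\text{elsewhere}.
$$
The test function is $f=f_0$.

\textbf{Step 2.} We show that
\begin{equation}\label{res}
\big\|u\cdot\nabla f-\kappa\cL f-u_1\vartheta'\rho F\big\|_1\leq(C_ra+o(1))\,\delta .
\end{equation}
On the support of $f$ we have $|\partial_xH|\leq C_ra$, and
$$
\partial_xf=\vartheta'\rho F+\vartheta\rho\,\partial_xF+\vartheta\,\partial_xH\,\partial_h(\rho F).
$$
So $\|\partial_xf\|_1\leq C_r(a+\delta)$. The second derivative $\partial_x^2f$ equals $\vartheta\rho(\partial_xH)^2\partial_h^2F$ plus terms whose $L^1$ norm is at most $C_{r,a}$, by Step 1. Hence $[f]_x\leq C_ra+o(1)$, and Lemma \ref{L1} gives
\begin{equation}\label{tang}
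\kappa\|\cL f-\cL_yf\|_1\leq(C_ra+o(1))\,\delta .
\end{equation}

Next, $(\partial_yH)^2=\sigma^2-H^2$ and $\partial_y^2H=-H$. Therefore
$$
(\partial_y^2-\partial_s)f_s=\vartheta\Big[-H^2\rho\,\partial_h^2F_s+(\partial_yH)^2(2\rho'\partial_hF_s+\rho''F_s)-H\partial_h(\rho F_s)\Big].
$$
By \eqref{heat}, the $L^1$ norm of this is at most $C_ra^2\min\{\ell^{-1},s^{-1/2}\}+C_{r,a}$. Duhamel's formula yields
$$
\|e^{t\partial_y^2}f-f_t\|_1\leq C_ra^2\min\{t/\ell,\sqrt t\}+C_{r,a}t .
$$
Since $\vartheta\rho B_\sigma F=b_0\partial_sf_s|_{s=0}+\int(f_t-f)\,\Pi_0(dt)$, we obtain
\begin{equation}\label{normal}
\|\cL_yf-\vartheta\rho B_\sigma F\|_1\leq C_ra^2\Lambda(\ell)+C_{r,a}.
\end{equation}
Finally, $u\cdot\nabla H=0$ gives
$$
u\cdot\nabla f=u_1\vartheta'\rho F+\kappa\cos y\;\vartheta\rho B_\sigma F .
$$
Here $|1-\cos y|\leq C_ra^2$ and $\kappa\|\vartheta\rho B_\sigma F\|_1\leq C_r\delta$. Together with \eqref{tang} and \eqref{normal}, this proves \eqref{res}.

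\textbf{Step 3.} Let $z_1,z_2$ be fixed smooth functions on $\TT^2$ that equal $x-\pi/2$ and $y$, respectively, on $[0,\pi]\times[-1,1]$. Then $\int u_jf=-\int z_j\,u\cdot\nabla f$. By \eqref{weak},
$$
\int(\chi_j+z_j)(u\cdot\nabla f-\kappa\cL f)=-\kappa\int f\,\cL z_j=O(\kappa).
$$
The function $\chi_j+z_j$ is bounded uniformly in $\kappa$, so \eqref{res} implies
$$
\iint(\chi_j+z_j)\big(\omega(x)-\omega(\pi-x)\big)\rho(h)F(x,h)\,dx\,dh\approx0 .
$$
The function $\chi_1+z_1$ is even in $h$ and equals $w_1$ for $h>0$. The function $\chi_2+z_2$ is odd in $h$ and equals $w_2+\pi/2$ for $h>0$. Using \eqref{ends}, we get the first claim and
$$
(\mu,U_2+\tfrac\pi2\rho)\approx(K_-\mu,V_2+\tfrac\pi2\rho).
$$
Now $\rho-K_-\rho=b+(K_--I)(1-\rho)$. The odd extension of $1-\rho$ is smooth and $Y$ is symmetric. By Taylor's formula, the last term has $L^1$ norm at most $C_a\EE Y^2=O(\kappa)$. This gives the second claim.
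\end{proof}

\begin{lemma}\label{corner}
We have $(\mu,V_1)\approx-(\mu,U_2)$ and $(\mu,V_2)\approx(\mu,U_1)$.
\end{lemma}

\begin{proof}
Mollify $\mu1_{[2\ell,\infty)}$ at scale $\ell$ and multiply by $\rho$. The resulting function $G$ vanishes on $[0,\ell]$, and
$$
\|G-\rho\mu\|_1\leq C\ell,\qquad\|G'\|_1+\ell\|G''\|_1\leq C+o(1).
$$
Let $f=\tau(\pi-x)\tau(y)G(H)\in C_c^\infty(Q)$. Then
\begin{equation}\label{turn}
u\cdot\nabla f=G(H)\big[u_1\,\omega(\pi-x)\tau(y)-u_2\,\omega(y)\tau(\pi-x)\big].
\end{equation}
The first term lives near the bottom edge, where $\tau(y)=1$. The second lives near the right edge, where $\tau(\pi-x)=1$. We carry it to the bottom edge by $R$ and use Lemma \ref{sym}. Up to errors bounded by $C\ell$, this gives
$$
\int_Qw_1\,u\cdot\nabla f=(\mu,V_1)+(\mu,U_2),\qquad\int_Qw_2\,u\cdot\nabla f=(\mu,V_2)-(\mu,U_1).
$$
By \eqref{weakQ}, it remains to show that $\kappa\|\cL f\|_1\approx0$.

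The function $f$ is supported in the square $Q_r=[\pi-2r,\pi]\times[0,2r]$. In $Q_r$, each level curve of $H$ has length at most $4r$, and $|\partial_x^2H|=|\partial_y^2H|=H\leq C|\nabla H|\leq Cr$. The coarea formula gives
$$
\int_{Q_r}|G'(H)||\nabla H|\leq4r\|G'\|_1,\qquad\int_{Q_r}|G''(H)||\nabla H|^2\leq Cr^2\|G''\|_1 .
$$
The set where $G(H)\neq0$ and a derivative of $\tau(\pi-x)\tau(y)$ is nonzero has area at most $C_ra$. Hence $[f]_x+[f]_y\leq Cr+C_ra+o(1)$. Lemma \ref{L1} and \eqref{Lam} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Steps 1 and 2 prove (i), and Step 3 proves (ii).

\textbf{Step 1.} We express $D_\kappa$ through the profile $V_1$. Apply \eqref{weak} to a periodic function of $x$ whose derivative is $1-\pi\omega(\pi-|x|)$ on $[-\pi,\pi]$. Since $u_1\chi_1$ is even in both variables and $\int_0^\pi u_1\,dy=0$, we find
$$
\pi D_\kappa=\frac1\pi\int_Qu_1\chi_1=\int_Q\omega(\pi-x)\,u_1w_1+O(\kappa).
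$$
Insert $1=\rho(H)+(1-\rho(H))$ in the last integral. The part with $1-\rho(H)$ is $O(\kappa)$, by \eqref{weakQ} with $f=\tau(\pi-x)(1-\rho(H))$. The part with $\rho(H)$ lives near the bottom and top edges. The bottom edge gives $(1,V_1)$. The top edge gives $(1,U_1)$, because $u_1w_1$ is invariant under $R^2$. Lemma \ref{edge} with $\mu=1$ now yields
\begin{equation}\label{flux}
\pi D_\kappa\approx2(1,V_1).
\end{equation}

\textbf{Step 2.} Put $T=K_+K_-$. Applying Lemmas \ref{corner} and \ref{edge} alternately, we get
\begin{align*}
(\mu,V_1)&\approx-(\mu,U_2)\approx\tfrac\pi2(\mu,b)-(K_-\mu,V_2)\\
&\approx\tfrac\pi2(\mu,b)-(K_-\mu,U_1)\approx\tfrac\pi2(\mu,b)-(T\mu,V_1).
\end{align*}
That is,
\begin{equation}\label{closed}
((I+T)\mu,V_1)\approx\tfrac\pi2(\mu,b).
\end{equation}
We invert $I+T$ approximately by Euler summation. For $n\geq2$, consider the polynomial
$$
q_n(t)=\frac{1-2^{-n}(1-t)^n}{1+t},
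$$
and take $\mu=q_n(T)1$. Then $|\mu|_{BV}\leq C_n$ and $(I+T)\mu=1-2^{-n}(I-T)^n1$. By Lemma \ref{euler},
$$
\big|((I+T)\mu,V_1)-(1,V_1)\big|\leq C\delta/n .
$$
By Lemma \ref{walk} and the Fourier formula for the first absolute moment used in \eqref{delta},
$$
(T^k1,b)=\frac2\pi\int_0^\infty\frac{1-\varphi(\xi)^{2k+1}}{(2k+1)\xi^2}\,d\xi=\frac2\pi\int_0^\infty\int_{\varphi(\xi)}^1s^{2k}\,ds\,\frac{d\xi}{\xi^2}.
$$
For $s\in[0,1]$ we have $1-2^{-n}\leq(1+s^2)q_n(s^2)\leq1$. Also $\int_\varphi^1(1+s^2)^{-1}ds=\frac12\gd(\kappa\Theta_0)$. Therefore $|\pi(\mu,b)-J|\leq2^{-n}J$. Combining these bounds with \eqref{flux} and \eqref{closed}, we obtain
$$
\limsup_{\kappa\to0}\delta^{-1}|\pi D_\kappa-J|\leq C/n+C_n(\sqrt r+C_ra).
$$
Let $a\to0$, then $r\to0$, and then $n\to\infty$. By Lemma \ref{scale}, this proves \eqref{main1} and $D_\kappa/\kappa\to\infty$. The statement about $\tilde\Psi$ follows from Lemma \ref{comp}.

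\textbf{Step 3.} Now assume $\int_1^\infty\psi(\eta)\eta^{-2}d\eta<\infty$. Let $g(x)=\sum_{n\geq1}n^{-1}\sin2nx$, which is $\pi$-periodic and equals $\pi/2-x$ on $(0,\pi)$. Then $\cE(g)=\frac12\sum_n\psi(2n)n^{-2}<\infty$. Since $u_1$ vanishes where $g$ jumps, $u\cdot\nabla g=-u_1$ in the sense of distributions. Pairing the Poisson equation with $g$ gives $\kappa\cE(\chi_1,g)=\langle u_1,\chi_1\rangle=\kappa\cE(\chi_1)$. Hence $D_\kappa/\kappa=\cE(\chi_1)\leq\cE(g)$.

Conversely, $\chi_1$ is bounded by Lemma \ref{sym}. Let $\chi_0$ be a weak limit point in $L^2$ as $\kappa\to0$. By \eqref{weak}, $u\cdot\nabla(\chi_0-g)=0$, so $\chi_0-g$ is constant on almost every streamline. Each streamline in $Q$ is invariant under $R^2$, while $\chi_0-g$ changes sign under $R^2$. Thus $\chi_0=g$ on $Q$, and by reflection on $\TT^2$. Lower semicontinuity of $\cE$ gives $\liminf D_\kappa/\kappa\geq\cE(g)$. \qed

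\begin{proof}[Proof of Corollary \ref{C1}]
Here $\psi(\eta)=|\eta|^\alpha$, and the case $\alpha<1$ is Theorem \ref{T1}(ii). For $\alpha\geq1$ we have $\Theta(\xi)=\xi^\alpha\int_0^\pi\sin^{\alpha-1}x\,dx+O(1)$, and the term $O(1)$ changes \eqref{main1} by $O(\kappa)$. For $\alpha=1$, use $\int_1^\infty\gd(\pi\kappa\xi)\xi^{-2}d\xi=\pi\kappa\log(1/\kappa)+O(\kappa)$. For $\alpha>1$, extend the integral to $(0,\infty)$ at cost $O(\kappa)$, rescale, and use
\[
\int_0^\infty\frac{\gd(\xi^\alpha)}{\xi^2}\,d\xi=\int_0^\infty\frac{t^{-1/\alpha}}{\cosh t}\,dt=2\,\Gamma\Big(1-\frac1\alpha\Big)\beta\Big(1-\frac1\alpha\Big).\qedhere
\]
\end{proof}

\section{Order of the dissipation time}

Condition A2 is in force in this section. In the variables $(Amt,\,mx+\pi,\,my)$, equation \eqref{PDE} becomes $\partial_t\theta=\cA\theta$ on $\TT_m^2$, with $\kappa=m^{\alpha-1}/A$. Put $\gamma=(Am\,\tdis)^{-1}$. Then $1/\gamma$ is the first time at which $P_t$ has norm at most $1/2$ on $L_0^2(\TT^2_m)$. Theorem \ref{T2} is equivalent to
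\begin{equation}\label{goal}
\gamma\asymp\begin{cases}\kappa m^{-\alpha}+\min\{\kappa,\ \kappa^{1/\alpha}m^{-2}\},&1<\alpha<2,\\ \kappa m^{-\alpha},&0<\alpha\leq1.\end{cases}
\end{equation}
The bound $\gamma\geq c\kappa m^{-\alpha}$ follows from \eqref{energy}. We will often use the equivalence
\begin{equation}\label{gag}
\cE(f)\asymp\int_{\RR^2}\|f(\cdot+z)-f\|^2\,\frac{dz}{|z|^{2+\alpha}} .
\end{equation}
The next lemma is a quantitative form of the obstruction to enhancement found in \cite{CKRZ}.

\begin{lemma}\label{first}
Let $f\neq0$ belong to $L_0^2$, to the Sobolev space $W^{1,2}$ and to the domain of $\cA$. If $u\cdot\nabla f=0$, then $\gamma\leq2\kappa\cE(f)/\|f\|^2$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$. We have $\frac d{dt}\langle P_tf,f\rangle=-\kappa\cE(P_tf,f)$, and \eqref{energy} gives $2\kappa\int_0^\infty\cE(P_tf)dt\leq1$. Hence $|1-\langle P_tf,f\rangle|^2\leq\kappa t\cE(f)/2$. At $t=1/\gamma$, the left side is at least $1/4$.
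\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.} Steps 1 and 2 give the upper bounds in \eqref{goal}. Steps 3 to 5 give the remaining lower bound.

\textbf{Step 1.} Let $\alpha\leq1$. Define
$$
F=\Big(1+\frac{\log|H|}m\Big)^+,\qquad f=F\exp\Big(\frac{i\pi}m\Big\lfloor\frac x\pi\Big\rfloor\Big).
$$
The function $F$ vanishes within distance $e^{-m}$ of the lines $x\in\pi\ZZ$. Thus $f$ is Lipschitz, and it belongs to the domain of $\cA$ because $\alpha\leq1$. Moreover, $u\cdot\nabla f=0$ and $\|f\|\geq c$. It has mean zero, since translation by $(\pi m,0)$ changes its sign.

Let $v(x)=\max\{\log|\sin x|,-m\}$, so that $F=(1+(v(x)+v(y))/m)^+$. We have $\|v'\|^2\leq Ce^m$. The Fourier coefficients of $\log|\sin x|$ are $O(1/n)$, and truncation does not increase increments. Hence
$$
\|v(\cdot+t)-v\|^2\leq C\min\{e^mt^2,\ |t|,\ 1\}.
$$
For points $p$ and $p+z$, the change of the phase of $f$ matters only if $F$ is positive at both points and a line $x\in\pi\ZZ$ separates them. This requires $|z|\geq e^{-m}$ and occurs for a fraction at most $C|z|$ of the points $p$. The change of phase is at most $C(1+|z|)/m$. Altogether,
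$$
\|f(\cdot+z)-f\|^2\leq C\begin{cases}m^{-2}\min\{e^m|z|^2,\ |z|\},&|z|\leq1,\\ \min\{1,\ m^{-2}|z|^2\},&|z|>1.\end{cases}
$$
By \eqref{gag}, $\cE(f)\leq C(m^{-1}+m^{-\alpha})\leq Cm^{-\alpha}$. Lemma \ref{first} now proves \eqref{goal} for $\alpha\leq1$.

\textbf{Step 2.} From now on $1<\alpha<2$, and we set $\delta=\kappa^{1/\alpha}$. We have $D_\kappa\leq C\delta$ for all $\kappa>0$. This follows from Corollary \ref{C1} and Lemma \ref{comp} for small $\kappa$, and from Lemma \ref{basic} otherwise.

Take $f=e^{ix/m}$ and let $X_0$ be uniform on $\TT^2_m$. The inequality $1-\cos(s+s')\leq2(1-\cos s)+s'^2$ and \eqref{var} give
$$
1-\operatorname{Re}\langle P_tf,f\rangle\leq Ct(\kappa m^{-\alpha}+\delta m^{-2})+C_1\delta\kappa^{-1}m^{-2}.
$$
At $t=1/\gamma$, the left side is at least $1/2$. So if $C_1\delta m^{-2}\leq\kappa/4$, then $\gamma\leq C(\kappa m^{-\alpha}+\delta m^{-2})$. In every case, Lemma \ref{first} with $f=H$ gives $\gamma\leq C\kappa$. These two bounds imply the upper bound in \eqref{goal}.

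\textbf{Step 3.} It remains to prove $\gamma\geq c\min\{\kappa,\delta m^{-2}\}$. We may assume that $\kappa$ is small, since otherwise this follows from $\gamma\geq c\kappa m^{-\alpha}$.

We use \cite[Theorem 1.3]{Wei}. It states that if $\cA$ generates a contraction semigroup on a Hilbert space, and $\|(\cA-i\lambda)f\|\geq\varepsilon_*\|f\|$ for all $\lambda\in\RR$ and all $f$ in its domain, then $\|e^{t\cA}\|\leq e^{\pi/2-\varepsilon_*t}$.

For the rest of the proof, $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ and $\cE$ refer to unnormalized Lebesgue measure. Let $f$ be smooth with mean zero and $\|f\|=1$. Let $\lambda\in\RR$ and $\varepsilon=\|(\cA-i\lambda)f\|$. It suffices to show, for a small constant $c_2$, that
\begin{equation}\label{target}
\varepsilon\leq c_2\kappa\quad\text{implies}\quad\varepsilon\geq c\,\delta m^{-2}.
\end{equation}
So assume $\varepsilon\leq c_2\kappa$. By \eqref{energy}, $\cE(f)\leq\varepsilon/\kappa$. The torus consists of $(2m)^2$ cells $q$ of side $\pi$. Let $f_q$ be the mean of $f$ over $q$. By \eqref{gag},
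\begin{equation}\label{poin}
\sum_q\int_q|f-f_q|^2\leq C\varepsilon/\kappa .
\end{equation}
Thus $\frac12\leq\pi^2\sum_q|f_q|^2\leq1$ if $c_2$ is small. Also $\sum_qf_q=0$.

The function $Z=4H^2\sum_qf_q1_q$ satisfies $u\cdot\nabla Z=0$ and $\|Z\|_{W^{1,2}}\leq C$. Since $4H^2$ has mean $1$ on each cell, \eqref{poin} gives $|\langle f,Z\rangle|\geq1/4$ for small $c_2$. Pairing $(\cA-i\lambda)f$ with $Z$, we obtain
\begin{equation}\label{lambda}
\varepsilon+|\lambda|\leq C\sqrt{\kappa\varepsilon}.
\end{equation}

\textbf{Step 4.} We compare averages of $f$ over the boundary layers of one cell. Fix probability densities $\eta\in C_c^\infty(1,2)$ and $\omega\in C_c^\infty(\pi/3,2\pi/3)$, with $\omega(\pi-x)=\omega(x)$, and put $\tau(s)=1-\int_0^s\omega$. To the bottom side of $Q$ attach the probability measure
$$
\delta^{-1}\eta(H/\delta)\,\omega(x)\,u_1\,1_{\{0<y<\pi/2\}}\,dx\,dy .
$$
Rotations and translations give such a measure for each side $e$ of each cell $q$. It is supported within distance $C\delta$ of $e$, and its marginal along $e$ has density $\omega$. Let $f_{q,e}$ be the integral of $f$ against it.

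Let $G=\tau(\pi-x)\tau(y)\eta(H/\delta)\in C_c^\infty(Q)$. As in \eqref{turn}, $\int f\,u\cdot\nabla G=\delta(f_{Q,e}-f_{Q,e'})$, where $e$ and $e'$ are the bottom and right sides. The support of $G$ has area at most $C\delta\log(1/\delta)$. The coarea formula gives $\|\nabla G\|_1\leq C$ and $\|\nabla G\|^2\leq C/\delta$. Since $G$ is bounded, it follows that
$$
\|G(\cdot+z)-G\|^2\leq C\min\{|z|^2/\delta,\ |z|\}.
$$
Let $G_q$ be the translate of $G$ to the cell $q$. Let $Z=\sum_qs_qG_q$ with $\sum_q|s_q|^2=1$. For $|z|\leq1$, the functions $G_q(\cdot+z)-G_q$ have supports with bounded overlap. So \eqref{gag} and $\alpha>1$ give
$$
\|Z\|^2\leq C\delta\log(1/\delta),\qquad\kappa\cE(Z)\leq C\kappa\delta^{1-\alpha}=C\delta .
$$
By \eqref{lambda} and $\kappa\log(1/\delta)\leq C$,
$$
|\langle u\cdot\nabla f,Z\rangle|\leq(\varepsilon+|\lambda|)\|Z\|+\kappa\sqrt{\cE(f)\cE(Z)}\leq C\sqrt{\varepsilon\delta}.
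$$
In each cell, $u$ is a translate of $\pm u|_Q$. Taking the supremum over $(s_q)$ and treating the other three corners in the same way, we obtain
\begin{equation}\label{along}
\sum_q\sum_{e,e'\subset\partial q}|f_{q,e}-f_{q,e'}|^2\leq C\varepsilon/\delta .
\end{equation}

\textbf{Step 5.} We compare averages across the sides. Since $\alpha>1$, the fractional Morrey inequality on an interval $I$ of length $2\pi$ reads
$$
|v(t)-v(t')|^2\leq C|t-t'|^{\alpha-1}\iint_{I\times I}\frac{|v(s)-v(s')|^2}{|s-s'|^{1+\alpha}}\,ds\,ds' ,\qquad t,t'\in I .
$$
Apply it to $f$ on the segments of length $2\pi$ that are normal to a side $e$ and centred on it. Let $N_e$ be the double integral on the right, integrated along $e$. By Plancherel's identity, $\sum_eN_e\leq C\cE(f)\leq C\varepsilon/\kappa$. If $q$ and $q'$ are the two cells that share $e$, then
$$
|f_{q,e}-f_{q',e}|^2\leq C\delta^{\alpha-1}N_e,\qquad|f_{q,e}-f_q|^2\leq CN_e+C\int_q|f-f_q|^2 .
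$$
Let $a_q=f_{q,e}$, where $e$ is the bottom side of $q$. Since $\delta^{\alpha-1}/\kappa=1/\delta$, these bounds, \eqref{poin} and \eqref{along} give
$$
\sum_{q,q'\text{ adjacent}}|a_q-a_{q'}|^2\leq C\varepsilon/\delta,\qquad\sum_q|a_q-f_q|^2\leq C\varepsilon/\kappa .
$$
Let $\bar a$ be the average of the $a_q$. The discrete Poincar\'e inequality on $(\ZZ/2m\ZZ)^2$ gives $\sum_q|a_q-\bar a|^2\leq Cm^2\varepsilon/\delta$. As $\sum_qf_q=0$, we conclude that
$$
\frac1{2\pi^2}\leq\sum_q|f_q|^2\leq\sum_q|f_q-\bar a|^2\leq Cc_2+Cm^2\varepsilon/\delta .
$$
For small $c_2$ this proves \eqref{target}, and hence the theorem. \qed

\section{Appendix}

We use the notation of Section 4. Lemma \ref{L1} contains the $L^1$ estimates for the generator. Lemmas \ref{walk} and \ref{euler} concern the operator $T=K_+K_-$.

\begin{lemma}\label{L1}
For $f\in C^\infty(\TT^2)$,
$$
\|\cL_yf\|_1\leq C\Lambda(\ell)[f]_y,\qquad\|\cL f-\cL_yf\|_1\leq C\Lambda(\ell)[f]_x+C\|f\|_1 .
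$$
For bounded smooth $G$ on $\RR$ and $0<\sigma\leq1$,
$$
\sigma^{-1}\|B_\sigma G\|_1+\|\partial_\sigma B_\sigma G\|_1\leq C\Lambda(\ell)[G]_h .
$$
\end{lemma}

\begin{proof}
In any one variable $z$, the heat semigroup satisfies
\begin{equation}\label{heat}
\|\partial_z^2e^{t\partial_z^2}f\|_1\leq C\min\{\ell^{-1},t^{-1/2}\}[f]_z,\qquad\|e^{t\partial_z^2}f-f\|_1\leq C\min\{t/\ell,\sqrt t\}[f]_z .
\end{equation}
For the first bound, put either both derivatives or one derivative on $f$. The second bound follows by integration in $t$. The estimates for $B_\sigma$ and $\partial_\sigma B_\sigma$ follow from \eqref{heat} and
$$
B_\sigma=b_0\sigma^2\partial_h^2+\int(e^{t\sigma^2\partial_h^2}-I)\,\Pi_0(dt),
$$
and $\cL_y$ is treated in the same way. Finally,
$$
\cL-\cL_y=b_0\partial_x^2+\int e^{t_2\partial_y^2}(e^{t_1\partial_x^2}-I)\,\Pi(dt_1,dt_2)+\int_{\{t_2>1\}}(e^{t_2\partial_y^2}-I)\,\Pi(dt_1,dt_2).
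$$
Use \eqref{heat} on $\{t_1\leq1\}$ in the first integral. The remaining parts have finite $\Pi$-measure and contribute at most $C\|f\|_1$.
\end{proof}

Let $S_0=0,S_1,S_2,\dots$ be the random walk whose steps have the law of $Y$.

\begin{lemma}\label{walk}
For every $k\geq0$, we have $(T^k1,b)=\EE|S_{2k+1}|/(2k+1)$.
\end{lemma}

\begin{proof}
Put $A_k=\int_0^\infty(1-(K_-K_+)^k1)\,dh$, so $A_0=0$. Since $b=(I-K_-K_+)1$, we have $(T^k1,b)=(1,(K_-K_+)^kb)=A_{k+1}-A_k$. By induction and the symmetry of $Y$,
$$
(K_-K_+)^k1(h)=\EE\prod_{j=0}^{2k-1}\operatorname{sgn}(h+S_j),
$$
and the right side is even in $h$. Hence $A_k$ is the expected length of the set of $h\in\RR$ for which an odd number of $h+S_0,\dots,h+S_{2k-1}$ are negative. If $S_{(0)}\leq\dots\leq S_{(2k-1)}$ are the ordered values of $S_0,\dots,S_{2k-1}$, this means
$$
A_k=\sum_{i\text{ odd},\ i<2k}\EE\big(S_{(i)}-S_{(i-1)}\big).
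$$

We now use two classical facts about random walks with independent, identically distributed, integrable steps. By Wendel's identity \cite{We,Po}, the order statistic $S_{(i)}$ of $S_0,\dots,S_n$ has the law of $\max_{j\leq i}S_j+\min_{j\leq n-i}S_j'$, where $S'$ is an independent copy of $S$. By the Kac--Spitzer formula \cite{Sp}, $\EE\max_{j\leq i}S_j=\sum_{j=1}^i\EE S_j^+/j$. For our symmetric walk and $n=2k-1$, they give
$$
\EE\big(S_{(i)}-S_{(i-1)}\big)=\frac{\EE|S_i|}{2i}+\frac{\EE|S_{2k-i}|}{2(2k-i)} .
$$
Thus $A_k=\sum_{i\text{ odd},\,i<2k}\EE|S_i|/i$, and the lemma follows.
\end{proof}

\begin{lemma}\label{euler}
For $n\geq2$, we have $\|2^{-n}(I-T)^n1\|_1\leq C\delta/n$.
\end{lemma}

\begin{proof}
Let $M=(I-T)/2$, which is a contraction on $L^1$. Then $M^n1=\frac12M^{n-1}K_+b$. Write $b=b_1+b_2$ with $b_1=\min\{b,1/n\}$.

For $\mu\in BV$ we have $\|(I-K_\pm)\mu\|_1\leq C\delta|\mu|_{BV}$, and so $\|M\mu\|_1\leq C\delta|\mu|_{BV}$. The function $b_1$ is monotone, so $|b_1|_{BV}\leq2/n$. Therefore $\|M^{n-1}K_+b_1\|_1\leq C\delta/n$.

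By Markov's inequality, $b_2$ is supported in $[0,n\delta]$. Also $\|b_2\|_{L^2}^2\leq\|b_2\|_1\leq\delta$. The identity
$$
M^{n-1}K_+=2^{1-n}K_+^{1/2}\big(I-K_+^{1/2}K_-K_+^{1/2}\big)^{n-1}K_+^{1/2}
$$
shows that this operator has norm at most $2^{1-n}$ on $L^2$. Hence the $L^1$ norm of $M^{n-1}K_+b_2$ on $[0,2n^2\delta]$ is at most $Cn2^{-n}\delta$.

Finally, $|K_-\mu|\leq K_+|\mu|$, so $|M^{n-1}K_+b_2|$ is bounded by a convex combination of the functions $K_+^jb_2$ with $j<2n$. For these,
\[
\int_{2n^2\delta}^\infty K_+^jb_2\,dh\leq\delta\,\PP(|S_j|\geq n^2\delta)\leq2\delta/n .\qedhere
\]
\end{proof}

\end{document}
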